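\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[title]{appendix}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\allowdisplaybreaks

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\inner}[2]{\langle#1,#2\rangle}
\newcommand{\ketbra}[2]{\lvert#1\rangle\langle#2\rvert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Tr}{Tr}

\title{Quantum Probability in Many Wells:\\ Born Weights, Error Bounds, and Sharp Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The method of arbitrary functions has been used to recover the Born rule in a one-dimensional double well with a random ``flea'' perturbation, under spectral hypotheses that were left unverified. This paper proves a Born rule for any finite number of wells in any dimension, under conditions that can be checked from the potential. The flea amplitudes may have an arbitrary density, and the initial state may contain excited levels. The averaged state approaches the Born mixture in trace norm, with an explicit error bound that is uniform over all sufficiently late times. For the quartic double well with minima at $\pm a$ we show that the result is sharp. A flea of fixed sign on the positive half-line produces the Born weights if it reaches below $\sqrt3\,a$, and equal weights if it lies beyond that point. In the first case the mixture forms on the time scale $e^{2d_w/\hbar}$, where $d_w$ is the Agmon distance from the well to the flea.
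\end{abstract}

\section{Introduction}

Suppose a pointer has $N$ stable positions, represented by orthogonal projections $P_1,\dots,P_N$. The Born rule says that a measurement replaces a state $\psi$ by a mixture of the branches $P_j\psi$, with weights
\begin{align}
Pr(j)=\norm{P_j\psi}^2.
\end{align}
Unitary evolution under a known Hamiltonian never produces such a mixture. But the Hamiltonian of an apparatus is never known exactly. One may therefore ask whether a little uncertainty about it is enough to produce the mixture, with weights that do not depend on how the uncertainty is distributed.

Bonds, Burson, Cicchella, Feintzeig, Lynnx, and Yusaini \cite{Bo24} posed this question and connected it with the classical \emph{method of arbitrary functions}. They gave a positive answer for the double well model of Landsman and Reuvers \cite{LaRe13}, in which a small perturbation called the flea is added to the potential. As far as we know, theirs is still the strongest result of this kind. It is conditional, however, on assumptions about the perturbed eigenvalues and eigenfunctions. It also covers only two outcomes, and it does not say how long one must wait.

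We improve on that result in four ways.
\begin{enumerate}
\item \emph{Scope.} We allow any finite number of wells in any dimension, and initial states that involve excited levels.
\item \emph{Hypotheses.} We need only a density for $N-1$ flea amplitudes, and a condition saying that each flea is close enough to its well. We verify this condition for explicit classes of fleas.
\item \emph{Convergence.} We obtain convergence in trace norm, hence uniformly over observables of norm one. A single error bound covers all late times, so the limits $t\to\infty$ and $\hbar\to0$ can be taken jointly.
\item \emph{Sharpness.} In the double well, we show that the exponent of the waiting time and the condition on the flea's position are both optimal.
\end{enumerate}

We proceed as follows. In \S\ref{sec:meas} we recall the model and the earlier results. In \S\ref{sec:arb} we prove a version of the method of arbitrary functions that works with operators instead of individual frequencies. In \S\ref{sec:prob} we derive the Born rule for many wells and then return to the double well. We discuss the significance and limits of the results in \S\ref{sec:con}.

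\section{Measurement and the Flea}
\label{sec:meas}

After constants are scaled away, the model of \cite{LaRe13} has the Hamiltonian
\begin{align}\label{eq:dw}
H_\delta=-\hbar^2\frac{d^2}{dx^2}+V+\delta,\qquad V(x)=(x^2-a^2)^2,
\end{align}
where the flea $\delta$ is smooth and has compact support away from $\pm a$. The normalized sum and difference of the two lowest unperturbed eigenfunctions are states $\Psi^\pm$ concentrated at $\pm a$. They represent the two outcomes. For a random flea and any vector $\psi$, we write
\begin{align}
U_\delta(t)=e^{-itH_\delta/\hbar},\qquad
\bar\rho_t(\psi)=\E\,\ketbra{U_\delta(t)\psi}{U_\delta(t)\psi},
\end{align}
where $\E$ is the average over $\delta$. For a unit vector $\psi=\alpha\Psi^++\beta\Psi^-$, the Born mixture is
\begin{align}
\rho_B=\abs\alpha^2\ketbra{\Psi^+}{\Psi^+}+\abs\beta^2\ketbra{\Psi^-}{\Psi^-}.
\end{align}

Van Heugten and Wolters \cite{HeWo18} objected that the flea model cannot handle unequal weights, is hard to extend to more wells, and acts too slowly. Theorem 2 of \cite{Bo24} responds to the first objection. It states that the Wigner function of $\bar\rho_t(\psi)$ converges in the weak* topology, as $t\to\infty$ and then $\hbar\to0$, to point masses at $(\pm a,0)$ with weights $\abs\alpha^2$ and $\abs\beta^2$. It makes two assumptions.
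\begin{enumerate}
\item[(H1)] The two lowest eigenfunctions of $H_\delta$ are within $o(\hbar)$ of $\Psi^+$ and $\Psi^-$, in some order.
\item[(H2)] The spectrum of $H_\delta$ determines $\delta$. Moreover, the law of the whole sequence of eigenvalues is absolutely continuous with respect to a countable product of Lebesgue measures.
\end{enumerate}
No distribution satisfying both is exhibited there. The second assumption is also hard to interpret, since $\R^{\mathbb N}$ has no nonzero $\sigma$-finite translation invariant Borel measure.

The effect of a fixed flea on low-lying eigenfunctions is well understood. Jona-Lasinio, Martinelli, and Scoppola \cite{JMS81} discovered that it can localize them. Simon \cite{Si85} and Helffer and Sj\"ostrand \cite{HS85} analyzed the effect using Agmon distances, and the threshold in Thm.~\ref{thm:dw} below is the dynamical counterpart of their criterion for localization. Recent extensions treat magnetic wells \cite{EM25} and the Mexican hat \cite{vdV26}.

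Two other lines of work are related to ours. Kropf, Gneiting, and Buchleitner \cite{KGB16} study dephasing under disorder averages in finite-dimensional systems. Falconi, Fermanian Kammerer, and Gautier \cite{FFG26} obtain an approximate Born rule by a different mechanism, adiabatic coupling to a semiclassical device. Our concern is the averaged dynamics of a multiple well system over unbounded times.

\section{The Method of Arbitrary Functions for Operators}
\label{sec:arb}

The classical method \cite{Po96,Ho34,En92} rests on the Riemann--Lebesgue lemma: if a frequency has a density, then the average of the corresponding phase tends to zero. When only two levels matter, this already permits a weakening of (H1) and (H2). We write $\norm\cdot_1$ for the trace norm.

\begin{prop}\label{prop:two}
Suppose that for almost every $\delta$ the two lowest eigenfunctions of \eqref{eq:dw} can be labelled $\varphi_\pm$ so that $r_\delta=\norm{\varphi_+-\Psi^+}+\norm{\varphi_--\Psi^-}\to0$ as $\hbar\to0$. Suppose also that the gap between their eigenvalues $\lambda_\pm$ has a density for each $\hbar$. Then
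\[
\lim_{\hbar\to0}\limsup_{t\to\infty}\norm{\bar\rho_t(\alpha\Psi^++\beta\Psi^-)-\rho_B}_1=0.
\]
\end{prop}

\begin{proof}
At every time the evolved vector is within $2r_\delta$ of $\alpha e^{-i\lambda_+t/\hbar}\Psi^++\beta e^{-i\lambda_-t/\hbar}\Psi^-$. The trace distance in question is therefore at most
$4\E r_\delta+2\abs{\alpha\beta}\,\abs{\E e^{-i(\lambda_+-\lambda_-)t/\hbar}}$.
The second term vanishes as $t\to\infty$ by the Riemann--Lebesgue lemma. The first vanishes as $\hbar\to0$ by dominated convergence.
\end{proof}

This argument is still conditional, and it gives no time scale. It is also poorly suited to excited states. Their number grows as $\hbar\to0$, and in several dimensions their eigenvalues may cross as the flea varies. We therefore look for an argument that does not follow individual levels.

Let $K_\eta(\sigma)=\eta/(\pi(\sigma^2+\eta^2))$ be the Cauchy density. Let $H$ be self-adjoint, $W$ bounded and nonnegative, and $t\ge0$. The matrix elements of $e^{-it(H+zW)/\hbar}$ are entire in $z$, by the Dyson series, and they are bounded for $\operatorname{Im}z\le0$. Poisson's formula then gives
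\begin{align}\label{eq:lloyd}
\int_\R K_\eta(\sigma)\,e^{-it(H+\sigma W)/\hbar}\,d\sigma=e^{-it(H-i\eta W)/\hbar}.
\end{align}
This is a time-dependent form of Lloyd's device \cite{Ll69}: a Cauchy average turns a perturbation into a damping term. An arbitrary density is almost unchanged by convolution with $K_\eta$ for small $\eta$, so the device will apply to all densities.

The next proposition says that interference between two branches disappears if $W$ acts much more strongly on one than on the other. Hypothesis (i) is a resolvent inequality of the kind used in control theory; see Burq and Zworski \cite{BZ04}.

\begin{prop}\label{prop:op}
Let $H\ge0$ and $0\le W\le1$ be self-adjoint. Let $E,b\ge0$ and $\zeta,\gamma\in(0,1]$. Let $\Pi,\Pi'$ be spectral projections of $H$ with $\Pi+\Pi'=\one_{[0,E+2\zeta]}(H)$, and suppose that
\begin{enumerate}
\item[(i)] $\gamma\norm x^2\le\norm{W^{1/2}x}^2+\norm{(H-\lambda)x}^2$ for all $x\in\Ran\Pi$ and $\lambda\le E+\zeta$;
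\item[(ii)] $\norm{W^{1/2}\Pi'}^2\le b\gamma$.
\end{enumerate}
Let $\psi\in\Ran(\Pi\one_{[0,E]}(H))$ and $\varphi\in\Ran\Pi'$ have norm at most $1$. For $t,\eta>0$, put $U_\sigma=e^{-it(H+\sigma W)/\hbar}$ and $L=\eta\gamma t/\hbar$. Then
\begin{align}\label{eq:op}
\Big\lVert\int K_\eta(\sigma)\ketbra{U_\sigma\psi}{U_\sigma\varphi}\,d\sigma\Big\rVert_1
\le C\Big(L^{-1/2}+(Lb)^{1/4}+(\eta/\zeta)^{1/2}\Big),
\end{align}
where $C$ depends only on an upper bound for $E$.
\end{prop}

\begin{proof}
The left side is at most $1$, so we may assume $L\ge1$, $Lb\le1$, and $\eta\le\zeta$. Put $A=H-i\eta W$ and $u(r)=e^{-irA/\hbar}\psi$. Write $U_\sigma\varphi=U_0\varphi+(U_\sigma-U_0)\varphi$. By \eqref{eq:lloyd}, the left side of \eqref{eq:op} is at most
\begin{align}\label{eq:split}
\norm{u(t)}+\int K_\eta(\sigma)\norm{(U_\sigma-U_0)\varphi}\,d\sigma.
\end{align}

We begin with the second term. Let $v(r)=e^{-irA/\hbar}\varphi$ and $v_0(r)=e^{-irH/\hbar}\varphi\in\Ran\Pi'$. Then
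\[
\frac{d}{dr}\norm{v-v_0}^2=-\frac{2\eta}\hbar\operatorname{Re}\inner{v-v_0}{Wv}
\le\frac\eta{2\hbar}\norm{W^{1/2}v_0}^2\le\frac{\eta b\gamma}{2\hbar}.
\]
Hence $\norm{v(t)-v_0(t)}^2\le Lb/2$. Another use of \eqref{eq:lloyd} gives
\[
\int K_\eta(\sigma)\norm{(U_\sigma-U_0)\varphi}^2d\sigma=2\operatorname{Re}\inner{v_0(t)}{v_0(t)-v(t)}\le(2Lb)^{1/2}.
\]
So the second term of \eqref{eq:split} is at most $(2Lb)^{1/4}$.

For the first term, let $\epsilon=\hbar/t=\eta\gamma/L\le\eta$. For real $\lambda$, put
\[
z=\lambda+i\epsilon,\qquad y=(A-z)^{-1}\psi,\qquad \nu=\norm{W^{1/2}y}.
\]
We have $\int_0^\infty e^{izr/\hbar}u(r)\,dr=-i\hbar y$ and $\frac d{dr}\norm u^2=-\frac{2\eta}\hbar\norm{W^{1/2}u}^2$. In particular $\norm{u(r)}$ is nonincreasing. Plancherel's theorem yields
\begin{align}
(1-e^{-2})\norm{u(t)}^2&\le\frac{2\epsilon}\hbar\int_0^\infty e^{-2\epsilon r/\hbar}\norm{u(r)}^2dr=\frac\epsilon\pi\int_\R\norm y^2d\lambda,\label{eq:pl1}\\
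\frac\eta\pi\int_\R\nu^2\,d\lambda&=\frac{2\eta}\hbar\int_0^\infty e^{-2\epsilon r/\hbar}\norm{W^{1/2}u(r)}^2dr\le1.\label{eq:pl2}
\end{align}

Suppose first that $\lambda\in I=[-\zeta,E+\zeta]$. Let $\Pi''=1-\Pi-\Pi'$. Applying each of the three projections to $(H-z)y=\psi+i\eta Wy$, we find
\[
\norm{\Pi'y}\le\frac\eta\epsilon\sqrt{b\gamma}\,\nu,\qquad
\norm{\Pi''y}\le\frac\eta\zeta\,\nu\le\nu,\qquad
\norm{(H-\lambda)\Pi y}\le\norm{(H-z)\Pi y}\le1+\nu.
\]
It follows that $\norm{W^{1/2}\Pi y}\le\nu+Lb\,\nu+\nu\le3\nu$. Hypothesis (i) now gives $\gamma\norm{\Pi y}^2\le2+11\nu^2$, and so
\[
\norm y^2\le\frac{2+12\nu^2}\gamma+Lb\,\frac\eta\epsilon\,\nu^2.
\]
Using \eqref{eq:pl2}, the interval $I$ contributes at most $(E+14)/L+Lb$ to the right side of \eqref{eq:pl1}.

Suppose next that $\lambda\notin I$. If $(A-z)x=W^{1/2}f$, then pairing with $x$ and taking imaginary parts gives
$\epsilon\norm x^2+\eta\norm{W^{1/2}x}^2\le\norm{W^{1/2}x}\norm f$.
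Thus $\norm{(A-z)^{-1}W^{1/2}}\le(4\epsilon\eta)^{-1/2}$. By the resolvent identity,
\[
\norm y=\big\lVert\big(1+i\eta(A-z)^{-1}W\big)(H-z)^{-1}\psi\big\rVert
\le\frac32\sqrt{\frac\eta\epsilon}\;\frac1{\dist(\lambda,[0,E])}.
\]
These values of $\lambda$ contribute at most $2\eta/\zeta$. Adding the two contributions bounds $\norm{u(t)}$ as required.
\end{proof}

Notice that no assumption was made about the spacing or multiplicity of eigenvalues. It remains to find, in a multiple well system, spectral projections that satisfy (i) and (ii).

\section{Probability from Many Fleas}
\label{sec:prob}

We prove the general theorem in \S\ref{sub:many}. In \S\ref{sub:check} we verify its main hypothesis and specialize to superpositions of outcome states. In \S\ref{sub:dw} we establish sharpness in the double well.

\subsection{Multiple Well Potential}
\label{sub:many}

Let $H_\delta=-\hbar^2\Delta+V+\delta$ on $L^2(\R^d)$, with $V$ smooth. The outcomes correspond to disjoint, bounded, connected open sets $\Omega_1,\dots,\Omega_N$ with union $\Omega$. Let $P_j$ be multiplication by the indicator function of $\Omega_j$. Let $H_j$ be the operator $H_\delta$ on $\Omega_j$ with Dirichlet boundary conditions. Fix an energy ceiling $E_\hbar\ge0$ that converges to some $E$ as $\hbar\to0$.

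The flea has the form
\begin{align}
\delta=\delta_0+\sum_{j=1}^{N-1}s_jw_j.
\end{align}
Here $\delta_0$ is a random real function in $C_c^\infty(\R^d)$, of any sign, and the $s_j$ are random amplitudes. We suppose for now that $\norm{\delta_0}_\infty$ and all $\abs{s_j}$ are at most a constant $B$. Each profile $w_j\in C_c^\infty(\R^d)$ satisfies $0\le w_j\le1$ and vanishes on $\Omega_k$ for $k\ne j$. The profiles are not random, but they may depend on $\hbar$.

For a continuous function $Q$, the \emph{Agmon distance} $\dist_{Q,E}$ between two sets is the infimum of $\int(Q-E)_+^{1/2}\abs{dx}$ over paths joining them. Our assumptions involve two numbers $0<D<R$.

\begin{enumerate}
\item[(A1)] \emph{Density.} Conditionally on $\delta_0$, the vector $(s_1,\dots,s_{N-1})$ has a density.
\item[(A2)] \emph{Separation.} There is a continuous $Q\ge0$, tending to infinity at infinity, such that $V+\delta\ge Q$ almost surely and $\dist_{Q,E}(\{Q\le E\},\R^d\setminus\Omega)>R$.
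\item[(A3)] \emph{Visibility.} With probability $1-p_\hbar$, where $p_\hbar\to0$, we have
\begin{align}\label{eq:vis}
e^{-2D/\hbar}\norm u^2\le\norm{w_j^{1/2}u}^2+\norm{(H_j-\lambda)u}^2
\end{align}
for all $j\le N-1$, all $\lambda\le E_\hbar+3\hbar^2$, and all $u$ in the domain of $H_j$.
\end{enumerate}

Assumption (A3) concerns one well at a time. We will see in \S\ref{sub:check} that it holds, in the cases of interest, when $D$ exceeds the Agmon distance from the well to its flea. The condition $D<R$ then says that each flea is nearer to its well than the edge of the outcome region is.

The distribution of the amplitudes enters the error bound through one function. Let $g_j$ be the conditional density of $s_j$ given $\delta_0$ and the other amplitudes, and put
\begin{align}
\omega(\eta)=\max_j\ \E\sup_{0<\eta'\le\eta}\norm{g_j-K_{\eta'}*g_j}_{L^1}.
\end{align}
Since $K_\eta$ is an approximate identity, $\omega(\eta)\to0$ as $\eta\to0$ for \emph{every} law satisfying (A1). If the $g_j$ have total variation at most $v$, then $\norm{g_j-g_j(\cdot-\sigma)}_{L^1}\le(2v\abs\sigma)^{1/2}$, and so $\omega(\eta)\le2\sqrt{v\eta}$.

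We will use the following standard form of Agmon's estimate \cite{Ag82,HS84}. Its proof is recalled in Appendix \ref{app}.

\begin{lem}\label{lem:agmon}
Let $Q\ge0$ be continuous and tend to infinity at infinity. Let $Z$ be closed with $\dist_{Q,E}(\{Q\le E\},Z)>R>0$, and let $E'_\hbar\to E$. For small $\hbar$ the following holds, uniformly over smooth $Y\ge Q$. If $\varphi$ is a normalized eigenfunction of $-\hbar^2\Delta+Y$, on $\R^d$ or on an open set with Dirichlet conditions, and its eigenvalue is at most $E'_\hbar$, then
\[
\norm{\one_Z\varphi}+\norm{\one_Z\hbar\nabla\varphi}\le e^{-R/\hbar}.
\]
\end{lem}

We can now state the main result.

\begin{thm}\label{thm:main}
Assume (A1)--(A3). Put $\gamma=e^{-2D/\hbar}$ and $q=e^{-2(R-D)/\hbar}$. For a unit vector $\psi$, put
\[
\mathcal E_\hbar(\psi)=q^{1/7}+\omega(q^{1/3})+p_\hbar+\E\norm{\one_{(E_\hbar,\infty)}(H_\delta)\psi}.
\]
There are constants $C,\hbar_0>0$ such that for all $\hbar<\hbar_0$ and all unit vectors $\psi$,
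\begin{align}\label{eq:A}
\E\,\sup_{t\in\R}\ \max_j\norm{P_jU_\delta(t)\psi-U_\delta(t)P_j\psi}\le C\,\mathcal E_\hbar(\psi),
\end{align}
and for every $t>0$,
\begin{align}\label{eq:B}
\Big\lVert\bar\rho_t(\psi)-\sum_{j=1}^N\bar\rho_t(P_j\psi)\Big\rVert_1
\le C\Big(\mathcal E_\hbar(\psi)+(\hbar^2\gamma t)^{-1/4}+\omega\big((\gamma t)^{-1/2}\big)\Big).
\end{align}
In particular, let $\varepsilon>0$, and let $\psi_\hbar$ be any unit vectors with $\E\norm{\one_{(E_\hbar,\infty)}(H_\delta)\psi_\hbar}\to0$. Then both left sides tend to zero as $\hbar\to0$, the second uniformly in $t\ge e^{(2D+\varepsilon)/\hbar}$.
\end{thm}

\begin{proof}
Put $\zeta=\hbar^2$, $\tau=e^{-2R/\hbar}=q\gamma$, and $\kappa=\sqrt{\tau\gamma}$. Throughout, $\hbar$ is small. We write $x\preceq y$ if $x\le C\hbar^{-p}y$ for some constants $C$ and $p$. Since $q$ is exponentially small, $x\preceq q^{1/6}$ implies $x\le q^{1/7}$.

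Call an eigenvalue of $H_j$ \emph{low} if it is at most $E_\hbar+3\zeta$. Denote the low eigenvalues by $E_{j,n}$ and corresponding orthonormal eigenfunctions by $u_{j,n}$. By Dirichlet--Neumann bracketing there is an $M\le C\hbar^{-d}$ that bounds the total number of low eigenvalues, for all amplitudes in $[-B,B]$. We take $M$ also to bound, almost surely, the number of eigenvalues of $H_\delta$ below $E+1$.

Let $Z$ be a closed Euclidean neighborhood of $\R^d\setminus\Omega$, thin enough that its Agmon distance from $\{Q\le E\}$ still exceeds $R$. Choose $\chi_j\in C_c^\infty(\Omega_j)$ with $0\le\chi_j\le1$ and $\chi_j=1$ on $\Omega_j\setminus Z$. The functions $\nabla\chi_j$, $1-\sum_j\chi_j$, and $w_j(1-\chi_j)$ all vanish outside $Z$. If $\varphi$ is a normalized eigenfunction of $H_\delta$ with eigenvalue at most $E_\hbar+2\zeta$, then Lemma~\ref{lem:agmon} gives
\begin{align}\label{eq:tails}
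\norm{\one_Z\varphi}\le\sqrt\tau,\qquad
\norm{[H_\delta,\chi_j]\varphi}\le\sqrt\tau,\qquad
\norm{\one_Zu_{j,n}}\le\sqrt\tau.
\end{align}

\emph{Step 1: resonances between wells are unlikely.}
We use spectral averaging, as in \cite{BS75,We81}. For $j\le N-1$, define
\[
X_j=\sum_{k\ne j}\sum_{n,m}\frac{\inner{u_{j,n}}{w_ju_{j,n}}}{(E_{j,n}-E_{k,m})^2+\kappa^2}.
\]
This does not depend on the choice of eigenbasis. Vary $s_j$ with everything else fixed. The $E_{k,m}$ with $k\ne j$ do not move. By Rellich's theorem \cite[Thm.~VII.3.9]{Ka95}, the eigenvalues and eigenfunctions of $H_j$ can be arranged in analytic branches, with $dE_{j,n}/ds_j=\inner{u_{j,n}}{w_ju_{j,n}}\ge0$. By monotonicity, at most $M$ branches are ever low on $[-B,B]$. Changing variables on each branch gives
\[
\int_{-B}^BX_j\,ds_j\le\pi M^2/\kappa.
\]
So $X_j>1/(2\tau)$ only on a set of $s_j\in[-B,B]$ of Lebesgue measure at most $2\pi M^2\sqrt q$. Compare $g_j$ with $K_\eta*g_j\le1/(\pi\eta)$, where $\eta=q^{1/3}$. This shows that the event $X_j>1/(2\tau)$ has probability at most $\omega(q^{1/3})+2M^2q^{1/6}$.

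Call $\delta$ \emph{good} if \eqref{eq:vis} holds and $X_j\le1/(2\tau)$ for all $j\le N-1$. Fleas that are not good have probability at most $C\mathcal E_\hbar(\psi)$. For a good flea, \eqref{eq:vis} gives $\inner{u_{j,n}}{w_ju_{j,n}}\ge\gamma$. Since $1/(2\tau)=\gamma/(2\kappa^2)$, it follows that
\begin{align}\label{eq:nonres}
\abs{E_{j,n}-E_{k,m}}\ge\kappa\qquad\text{whenever }j\ne k.
\end{align}
This covers every pair of wells, because one of the two indices is at most $N-1$.

\emph{Step 2: every eigenfunction belongs to one well.}
Fix a good flea. Let $\varphi$ be as in \eqref{eq:tails}, with eigenvalue $\lambda$. Write
\[
\chi_j\varphi=\sum_nc_{j,n}u_{j,n}+r_j,
\]
where $r_j$ is orthogonal to the $u_{j,n}$. The function $(H_j-\lambda)\chi_j\varphi=[H_\delta,\chi_j]\varphi$ is supported in $Z$. So \eqref{eq:tails} gives
\begin{align}\label{eq:coef}
\abs{E_{j,n}-\lambda}\,\abs{c_{j,n}}\le\tau,\qquad\norm{r_j}\le\sqrt\tau/\zeta.
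\end{align}
Since $\sum_j\norm{\chi_j\varphi}^2\ge1-\tau$, some coefficient satisfies $\abs{c_{k,m}}\ge1/(2\sqrt M)$. For this coefficient,
\[
\abs{E_{k,m}-\lambda}\le2\sqrt M\,\tau<\kappa/2.
\]
By \eqref{eq:nonres}, only one well can have a low eigenvalue this close to $\lambda$. We call $k$ the \emph{label} of $\lambda$.

For $j\ne k$, \eqref{eq:nonres} and \eqref{eq:coef} give
$\abs{c_{j,n}}\le2\tau/\abs{E_{j,n}-E_{k,m}}\le2\sqrt q$.
Hence $\norm{\chi_j\varphi}\preceq\sqrt q$. If also $j\le N-1$, then the Cauchy--Schwarz inequality gives
\[
\norm{w_j^{1/2}\varphi}\le\sum_n\abs{c_{j,n}}\,\norm{w_j^{1/2}u_{j,n}}+\norm{r_j}+\norm{\one_Z\varphi}
\le2\tau\sqrt{2MX_j}+\frac{\sqrt\tau}\zeta+\sqrt\tau\preceq\sqrt\tau.
\]

Let $\Pi_k$ be the spectral projection of $H_\delta$ onto the eigenvalues in $[0,E_\hbar+2\zeta]$ with label $k$. Passing from eigenfunctions to projections costs a factor of at most $\sqrt M$. We obtain
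\begin{align}\label{eq:proj}
\norm{(1-\chi_k)\Pi_k}\preceq\sqrt q,\qquad
\norm{[H_\delta,\chi_k]\Pi_k}\preceq\sqrt\tau,\qquad
\norm{w_j^{1/2}\Pi_k}\preceq\sqrt\tau\quad(j\ne k,\ j\le N-1).
\end{align}

\emph{Step 3: the branches stay in their wells.}
Keep the good flea fixed. Put
\[
\psi_j=\Pi_j\one_{[0,E_\hbar]}(H_\delta)\psi,\qquad
\varrho=\norm{\one_{(E_\hbar,\infty)}(H_\delta)\psi}=\Big\lVert\psi-\sum_j\psi_j\Big\rVert.
\]
The first bound in \eqref{eq:proj} implies $\norm{P_j\sum_k\Pi_k-\Pi_j}\preceq\sqrt q$. The $\Pi_k$ commute with $U_\delta(t)$, so for every $t$,
\begin{align}\label{eq:branch}
\norm{P_jU_\delta(t)\psi-U_\delta(t)\psi_j}\le\varrho+q^{1/7}.
\end{align}
Using this at time $t$ and at time $0$, and then averaging over fleas, proves \eqref{eq:A}. It also shows that $\norm{\psi-\sum_jP_j\psi}\le C\mathcal E_\hbar(\psi)$.

\emph{Step 4: interference between the branches disappears.}
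To prove \eqref{eq:B}, it now suffices to bound $\norm{\E F(\delta)}_1$ for $j<k$, where
\[
F(\delta)=\ketbra{U_\delta(t)P_j\psi}{U_\delta(t)P_k\psi}.
\]
Since $\norm F_1\le1$, the definition of $\omega$ gives, for any $\eta>0$,
\begin{align}\label{eq:smooth}
\norm{\E F(\delta)}_1\le\omega(\eta)+\E\,\Big\lVert\int K_\eta(\sigma)F(\delta+\sigma w_j)\,d\sigma\Big\rVert_1.
\end{align}
Fleas that are not good contribute at most $C\mathcal E_\hbar(\psi)$. For a good flea, we may replace $P_j\psi$ and $P_k\psi$ by $\psi_j$ and $\psi_k$, at a cost of $2(\varrho+q^{1/7})$ by \eqref{eq:branch}. These vectors depend on $\delta$ but not on $\sigma$.

We apply Prop.~\ref{prop:op} with $H=H_\delta$, $W=w_j$, $\Pi=\Pi_j$, and $\Pi'=\sum_{l\ne j}\Pi_l$. We take $E_\hbar$ in place of $E$ and $\gamma/8$ in place of $\gamma$. Hypothesis (ii) holds with $b\preceq q$ by \eqref{eq:proj}. For hypothesis (i), let $x\in\Ran\Pi_j$ and use \eqref{eq:vis} with $u=\chi_jx$. This gives
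\[
\tfrac12\gamma\norm x^2\le\norm{w_j^{1/2}x}^2+2\norm{(H_\delta-\lambda)x}^2+2\norm{[H_\delta,\chi_j]x}^2.
\]
The last term is at most $\gamma\norm x^2/4$ by \eqref{eq:proj}, so (i) follows. Finally, choose
\[
L=\min\{q^{-1/3},(\gamma t)^{1/2}\},\qquad
\eta=\frac{8L\hbar}{\gamma t}\le8\hbar(\gamma t)^{-1/2}\le(\gamma t)^{-1/2}.
\]
Then $L^{-1/2}\le q^{1/6}+(\gamma t)^{-1/4}$, $(Lb)^{1/4}\preceq q^{1/6}$, and $(\eta/\zeta)^{1/2}\le\sqrt8\,(\hbar^2\gamma t)^{-1/4}$. Inserting \eqref{eq:op} into \eqref{eq:smooth} proves \eqref{eq:B}.
\end{proof}

The two estimates together are the Born rule for this model. By \eqref{eq:B}, the averaged state is nearly the one we would get by first performing the projective measurement $\{P_j\}$ and then letting each branch evolve. The $j$th branch has trace exactly $\norm{P_j\psi}^2$, and by \eqref{eq:A} it remains in $\Omega_j$ for all time, up to a small error.

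Two extensions are immediate. First, Steps 3 and 4 use only operator inequalities, which survive tensoring with an identity. So the theorem holds with the same constants when the pointer is entangled with a measured system on which $H_\delta$ acts trivially. Second, conditioning on an event of probability close to $1$ preserves (A1) and changes the left sides only slightly. So the limit statements hold for unbounded fleas, provided the hypotheses hold with the same $D$ on events of probability arbitrarily close to $1$. We call this \emph{truncation}.

\subsection{Visible Fleas and Outcome States}
\label{sub:check}

We now verify (A3). If $x_j$ is a nondegenerate zero of $V$, let $e_j<e_j'$ be the two lowest eigenvalues of the oscillator $-\Delta+\frac12\inner y{V''(x_j)y}$. Let $G_j$ be its normalized Gaussian ground state, centered at $x_j$ and rescaled by $\sqrt\hbar$.

We use the \emph{harmonic approximation} \cite{Si83,HS84} in the following form. Consider a smooth, nonnegative, confining potential with finitely many zeros, all nondegenerate. For each $n$, its $n$th eigenvalue equals $\hbar$ times the $n$th eigenvalue of the direct sum of these oscillators, up to $o(\hbar)$. The spectral projections of the resulting clusters differ from those of the rescaled oscillators by $o(1)$ in norm. The same holds for the Dirichlet problem around a single zero.

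\begin{prop}\label{prop:vis}
Assume (A2), fix $j\le N-1$, and put $Y=V+\delta$. In cases (a) and (b), let $\delta$ and $w_j$ be independent of $\hbar$, with $O_j=\Omega_j\cap\{w_j>0\}$ nonempty. Then \eqref{eq:vis} holds for this $j$ and all small $\hbar$ in each of the following cases.
\begin{enumerate}
\item[(a)] \emph{Lowest level, any dimension.} The only zero of $Y$ in $\overline{\Omega_j}$ is a nondegenerate zero $x_j\in\Omega_j$ of $V$, near which $\delta$ vanishes. We have $E_\hbar=\bar e\hbar$ with $\bar e<e_j'$. The number $D$ exceeds
\[
D_j(\delta)=\inf\Big\{\int\sqrt Y\,\abs{dx}\ :\ \text{paths in }\Omega_j\text{ from }x_j\text{ to }O_j\Big\}.
\]
\item[(b)] \emph{Any energy, one dimension.} We have $d=1$, and $D$ exceeds
\[
D_j^E(\delta)=\sup_{x\in\Omega_j,\ Y(x)\le E}\ \inf_{y\in O_j}\Big|\int_x^y\big(Y(x')-Y(x)\big)_+^{1/2}dx'\Big|.
\]
\item[(c)] \emph{Any energy, any dimension.} We have $w_j\ge e^{-2c/\hbar}$ on a fixed neighborhood of $\Omega_j\cap\{Q\le E\}$, and $D>c$. In this case the threshold for $\hbar$ does not depend on $\delta$.
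\end{enumerate}
\end{prop}

The proof is in Appendix \ref{app}. If for each $j$ one of the cases holds almost surely, then $p_\hbar\to0$ by dominated convergence. Case (c) shows that a flea which covers its well may be exponentially weak. Cases (a) and (b) allow a flea that lies entirely in the classically forbidden region, as in \cite{LaRe13,Bo24}. Case (a) gives the direct generalization of the main theorem of \cite{Bo24}.

\begin{cor}\label{cor:born}
Suppose that $V\ge0$ vanishes exactly at nondegenerate minima $x_j\in\Omega_j$, $1\le j\le N$, and that $\max_je_j<\min_je_j'$. Suppose that $\delta$ and the $w_j$ are independent of $\hbar$, and that $\delta$ vanishes near the minima. Assume (A1), and assume (A2) with $E=0$ and $\{Q=0\}=\{x_1,\dots,x_N\}$. Finally, suppose that $D_j(\delta)\le D_*<R$ almost surely for $j\le N-1$.

Let $\Psi_1,\dots,\Psi_N$ be orthonormal with $\norm{\Psi_j-G_j}\to0$, and let $\sum_j\abs{\alpha_j}^2=1$. Then for every $\varepsilon>0$,
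\begin{align}\label{eq:born}
\lim_{\hbar\to0}\ \sup_{t\ge e^{(2D_*+\varepsilon)/\hbar}}
\Big\lVert\bar\rho_t\Big(\sum_j\alpha_j\Psi_j\Big)-\sum_j\abs{\alpha_j}^2\ketbra{\Psi_j}{\Psi_j}\Big\rVert_1=0.
\end{align}
\end{cor}

\begin{proof}
Take $E_\hbar=\bar e\hbar$ with $\max_je_j<\bar e<\min_je_j'$, and take $D_*<D<\min\{R,D_*+\varepsilon/2\}$. Then (A3) holds by Prop.~\ref{prop:vis}(a). By the harmonic approximation, for almost every $\delta$,
\[
\Big\lVert\one_{[0,E_\hbar]}(H_\delta)-\sum_j\ketbra{\Psi_j}{\Psi_j}\Big\rVert\to0.
\]
So $\mathcal E_\hbar\to0$ on unit vectors in the span of the $\Psi_j$. Moreover, $U_\delta(t)\Psi_j$ stays within $o(1)$ of that span, uniformly in $t$.

We also have $\norm{(1-P_j)\Psi_j}\to0$. By \eqref{eq:A}, the part of $U_\delta(t)\Psi_j$ outside $\Omega_j$ therefore tends to zero in mean, uniformly in $t$. Hence $U_\delta(t)\Psi_j$ is close, in the same sense, to a multiple of $\Psi_j$. For $\psi=\sum_k\alpha_k\Psi_k$, this gives $\bar\rho_t(P_j\psi)=\abs{\alpha_j}^2\ketbra{\Psi_j}{\Psi_j}+o(1)$ in trace norm. Now apply \eqref{eq:B}.
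\end{proof}

Weyl quantizations of a fixed $f\in C_c^\infty(\R^{2d})$ are bounded uniformly in $\hbar\le1$. So \eqref{eq:born} implies that the averaged Wigner function tends to point masses at $(x_j,0)$ with weights $\abs{\alpha_j}^2$. This holds along every joint limit in the stated range of times. It also holds in the iterated limit used in \cite{Bo24}, whenever the inner limit exists.

The hypotheses are easy to satisfy. Let $V$ be any confining potential with minima as in the corollary, and let $S$ be the least Agmon distance between two minima. Take $\Omega_j$ to be the open Agmon ball of radius $S/2$ about $x_j$. For $j\le N-1$, choose \emph{any} nonzero profile $w_j$ supported in $\Omega_j\setminus\{x_j\}$. Put $\delta_0=0$, and give the amplitudes \emph{any} joint density on $(0,\infty)^{N-1}$. We may take $Q=V$. A path feels no flea until it reaches $\supp w_j$, so
\[
D_j(\delta)=\dist_{V,0}(x_j,\supp w_j)<S/2.
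\]
Thus (A2) holds with an $R$ between $\max_jD_j$ and $S/2$, and \eqref{eq:born} follows by truncation.

In this example $p_\hbar=0$ for small $\hbar$ when the amplitudes are bounded (see Appendix \ref{app}). Suppose also that the $g_j$ have uniformly bounded variation, and that $\psi$ lies in the span of the $N$ lowest unperturbed eigenfunctions $\varphi$. For each of these, $\norm{\one_{(E_\hbar,\infty)}(H_\delta)\varphi}\le C\hbar^{-1}\norm{\delta\varphi}$, which is exponentially small by Lemma~\ref{lem:agmon}. Every term on the right of \eqref{eq:B} is then exponentially small for $t\ge e^{(2D+\varepsilon)/\hbar}$.

\subsection{Double Well Potential}
\label{sub:dw}

We return to \eqref{eq:dw}, with $\delta=sw$. Let $w$ be a nonzero profile with compact support in $(0,\infty)\setminus\{a\}$. Let $s$ have any density such that $V+sw>0$ away from $\pm a$ almost surely. Put
\[
S=\int_{-a}^a\sqrt V\,dx=\frac{4a^3}3,\qquad
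d_w=\min_{y\in\supp w}\Big|\int_a^y\sqrt V\,dx\Big|.
\]
For $0<y<a$ the last integral is less than $S/2$ in absolute value. For $y>a$ it equals $S/2+y(y^2-3a^2)/3$. So $d_w<S/2$ exactly when $\supp w$ meets $(0,\sqrt3\,a)$, and $d_w>S/2$ exactly when $\supp w\subset(\sqrt3\,a,\infty)$. We will use the known fact that the two lowest unperturbed eigenvalues differ by $\Delta_\hbar=e^{-(S+o(1))/\hbar}$ \cite{Ha80,Si84}.

\begin{thm}\label{thm:dw}
Let $\psi=\alpha\Psi^++\beta\Psi^-$ be a unit vector, and let $\varepsilon>0$.
\begin{enumerate}
\item[(a)] If $\supp w$ meets $(0,\sqrt3\,a)$, then as $\hbar\to0$,
\begin{align}
\sup_{t\ge e^{(2d_w+\varepsilon)/\hbar}}\norm{\bar\rho_t(\psi)-\rho_B}_1&\to0,\label{eq:late}\\
\sup_{0\le t\le e^{(2d_w-\varepsilon)/\hbar}}\big\lVert\bar\rho_t(\psi)-\ketbra\psi\psi\big\rVert_1&\to0.\label{eq:early}
\end{align}
\item[(b)] If $\supp w\subset(\sqrt3\,a,\infty)$, then for all $\alpha$ and $\beta$,
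\begin{align}
\lim_{\hbar\to0}\lim_{T\to\infty}\frac1T\int_0^T\Tr\big(\one_{(0,\infty)}\,\bar\rho_t(\psi)\big)\,dt=\frac12.
\end{align}
\end{enumerate}
\end{thm}

\begin{proof}
We first prove \eqref{eq:late}. By truncation, we may suppose that $s\in[s_0,B]$, where $s_0<0$ and $Q=V+s_0w$ vanishes only at $\pm a$. Take $\Omega_1=(0,\ell)$ and $\Omega_2=(-\ell,0)$ with $\ell$ large. Then $D_1(\delta)=d_w$.

The Agmon distance for $Q$ from $-a$ to $0$ is $S/2>d_w$. The distance from $a$ to $0$ is the same if $\supp w$ misses $(0,a)$. Otherwise it is strictly greater than the distance from $a$ to the part of $\supp w$ in $(0,a)$, and so it again exceeds $d_w$. The distances to $\pm\ell$ are as large as we like. Thus (A2) holds with some $R>d_w$. The harmonic approximation gives $\norm{\Psi^\pm-G_\pm}\to0$, where $G_\pm$ are the Gaussians at $\pm a$. So Cor.~\ref{cor:born} yields \eqref{eq:late}.

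For the other two claims, it suffices by dominated convergence to treat a fixed $s$. Let $\lambda_n(s)$ and $\varphi_n(s)$, $n=0,1$, be the two lowest eigenvalues and their eigenfunctions. For $s'$ between $0$ and $s$, we have $V+s'w\ge\min\{V,V+sw\}$, and $\lambda_n(s')=O(\hbar)$ uniformly by monotonicity. This lower bound equals $V$ outside $\supp w$, so for it the Agmon distance from $\{\pm a\}$ to $\supp w$ is $d_w$. Lemma~\ref{lem:agmon} and the formula $\lambda_n'=\inner{\varphi_n}{w\varphi_n}$ give, for any $\theta>0$ and small $\hbar$,
\begin{align}\label{eq:shift}
\norm{w^{1/2}\varphi_n(s')}^2\le e^{-(2d_w-\theta)/\hbar},\qquad
\abs{\lambda_n(s)-\lambda_n(0)}\le\abs s\,e^{-(2d_w-\theta)/\hbar}.
\end{align}
By the harmonic approximation, the projection onto the span of $\varphi_0(s),\varphi_1(s)$ differs by $o(1)$ from the projection onto the span of $\Psi^\pm$.

If $2d_w<S$, take $\theta<\varepsilon$. By \eqref{eq:shift} and the size of $\Delta_\hbar$, we have $(\lambda_1(s)-\lambda_0(s))t/\hbar\to0$ uniformly for $0\le t\le e^{(2d_w-\varepsilon)/\hbar}$. At such times the evolution multiplies $\psi$ by an overall phase, up to $o(1)$. This proves \eqref{eq:early}.

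If $2d_w>S$, take $\theta<2d_w-S$. The bounds in \eqref{eq:shift} are then $o(\Delta_\hbar)$. For $\{m,n\}=\{0,1\}$, we have
\[
\big(\lambda_n(s)-\lambda_m(0)\big)\inner{\varphi_m(0)}{\varphi_n(s)}=s\inner{\varphi_m(0)}{w\varphi_n(s)}=o(\Delta_\hbar).
\]
The first factor has modulus at least $\Delta_\hbar/2$, so the overlap tends to zero. Hence $\varphi_n(s)$ is within $o(1)$ of $\varphi_n(0)$ up to a phase. By symmetry, $\varphi_n(0)$ has half its mass on each side. Since the spectrum is simple, the infinite time average of the mass on the right is
\[
\sum_{n\ge0}\abs{\inner{\varphi_n(s)}\psi}^2\,\norm{\one_{(0,\infty)}\varphi_n(s)}^2=\tfrac12+o(1).
\]
This proves (b).
\end{proof}

The states $\rho_B$ and $\ketbra\psi\psi$ are at trace distance $2\abs{\alpha\beta}$. So part (a) identifies the exponent of the waiting time exactly for every genuine superposition. Part (b) shows that the condition $D<R$ in Thm.~\ref{thm:main} cannot be replaced by $D<cR$ with any $c>1$. A flea that is too distant loses to tunneling, and the long-run weights become equal whatever the initial state.

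The theory also reaches excited states of this model. Let $s>0$, so that we may take $Q=V$, and allow $\supp w$ to contain $a$. Then $D_1^E(\delta)\le d_w$ at every energy $E$. Indeed, starting from a point $x$ outside $\supp w$, the integrand in Prop.~\ref{prop:vis}(b) vanishes on the way toward $a$ until we meet $\supp w$. If we reach $a$ first, continuing to $\supp w$ costs at most $d_w$. So Thm.~\ref{thm:main} applies with $E_\hbar=E$ whenever
\[
d_w<\int_0^a(V-E)_+^{1/2}dx.
\]
In particular, if $w(a)>0$, the Born rule holds for \emph{all} states with energy at most $E$, for any $E$ below the top of the barrier.

\section{Conclusion and Future Directions}
\label{sec:con}

We have shown that random fleas produce the Born mixture in multiple well systems of any dimension, under hypotheses that hold for explicit families of perturbations. The weights depend only on the initial state. The distribution of the amplitudes affects only the error. In the double well, we have also determined how close the flea must be and how long it takes to act, leaving open only the borderline case $d_w=S/2$.

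The same estimates mark the limits of this kind of explanation. The informal discussion in \cite{Bo24} describes the state as ending in the right well for a set of fleas of probability $\abs\alpha^2$. Estimate \eqref{eq:A} shows that this does not happen under our hypotheses. For most individual fleas, the mass in the $j$th well stays near $\norm{P_j\psi}^2$ forever. What becomes random is the relative phase of the branches. Our result, like the formal theorem of \cite{Bo24}, concerns the averaged state, and reading its weights as probabilities of single outcomes requires a further interpretive step.

The time scale bears on the objection in \cite{HeWo18} that fleas act too slowly. For the fleas of Thm.~\ref{thm:dw}(a), which avoid the minima, \eqref{eq:early} confirms that the delay is exponentially long. For a fixed flea that is positive on its well, Prop.~\ref{prop:vis}(c) allows $D$ to be arbitrarily small, and the delay is subexponential in $1/\hbar$.

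Several questions remain. For excited states in dimension two or more, we have verified (A3) only for fleas that cover their wells. Finding the best exponent $D$ for a distant flea is a problem in quantitative unique continuation. We have also taken the flea to be constant in time, as in \cite{Bo24}, whereas \cite{LaRe13} switch it on adiabatically. It would be useful to know how quickly it must appear for the Born weights to survive. Finally, our outcome sets are finite. The Mexican hat \cite{vdV26} is a natural place to ask whether a continuum of outcomes can be treated in the same way.

\begin{appendices}
\section{Calculations}
\label{app}

\begin{proof}[Proof of Lemma \ref{lem:agmon}]
Let $h(x)=\dist_{Q,E}(x,\{Q\le E\})$. Choose a finite $R'$ with $R<R'\le\inf_Zh$, and choose $\theta>0$ with $(1-\theta)R'-\theta>R$. The function $\Phi=(1-\theta)\min\{h,R'\}$ is bounded and Lipschitz, and $\abs{\nabla\Phi}^2\le(1-\theta)(Q-E)_+$ almost everywhere. If $\lambda$ is the eigenvalue of $\varphi$, integration by parts gives
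\[
\norm{\hbar\nabla(e^{\Phi/\hbar}\varphi)}^2+\int\big(Y-\lambda-\abs{\nabla\Phi}^2\big)e^{2\Phi/\hbar}\abs\varphi^2=0.
\]
By compactness, there is a $\theta'>0$ such that $\Phi\le\theta$ on $\{Q\le E+\theta'\}$. On this set the factor in parentheses is bounded below. Elsewhere it is at least $\theta\theta'/2$ for small $\hbar$. Therefore
\[
\norm{e^{\Phi/\hbar}\varphi}+\norm{e^{\Phi/\hbar}\hbar\nabla\varphi}\le Ce^{\theta/\hbar}.
\]
The claim follows because $\Phi=(1-\theta)R'$ on $Z$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:vis}]
Since $H_j\ge0$, we need only consider $\lambda\ge0$. Put $f=(H_j-\lambda)u$, so that $\int(Y-\lambda)\abs u^2\le\norm u\norm f$. Splitting this integral shows that for any $\theta>0$ and any set $A$ containing $\Omega_j\cap\{Y\le\lambda+\theta\}$,
\begin{align}\label{eq:energy}
\norm u\le C_\theta\big(\norm{\one_Au}+\norm f\big).
\end{align}
In every case the inequality for $D$ is strict, so constants and powers of $\hbar$ can be absorbed in the exponential.

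\emph{Case (c).} For small $\theta$, the set $A=\Omega_j\cap\{Q\le E+2\theta\}$ lies in the given neighborhood. It is admissible in \eqref{eq:energy} for small $\hbar$, and $\norm{\one_Au}\le e^{c/\hbar}\norm{w_j^{1/2}u}$.

\emph{Case (a).} Let $u_0=e^{-\Phi/\hbar}>0$ be the normalized ground state of $H_j$, with eigenvalue $\lambda_0=O(\hbar)$. Exponential lower bounds for ground states go back to \cite{Si84}. We derive the one we need from a gradient estimate in the style of Li and Yau \cite{LY86}.

The eigenvalue equation says that $F:=\hbar\Delta\Phi=\abs{\nabla\Phi}^2-Y+\lambda_0$. Apply $\Delta$ and use $\abs{\nabla^2\Phi}^2\ge(\Delta\Phi)^2/d$. This gives
\begin{align}\label{eq:bochner}
\hbar^2\Delta F\ge\frac2dF^2+2\hbar\nabla\Phi\cdot\nabla F-C\hbar^2.
\end{align}
Take $\xi\in C_c^\infty(\Omega_j)$ with $0\le\xi\le1$, and suppose that $\xi^2F$ has a positive maximum $\Gamma$. At a maximum point,
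\[
\xi\nabla F=-2F\nabla\xi,\qquad\xi^2\Delta F\le CF,\qquad\xi\abs{\nabla\Phi}\le(\Gamma+C)^{1/2}.
\]
Multiplying \eqref{eq:bochner} by $\xi^4$ yields $\Gamma^2\le C\hbar\,\Gamma(\Gamma+C)^{1/2}+C\hbar^2(\Gamma+1)$. Hence $\Gamma\le C\hbar$. It follows that
\begin{align}\label{eq:grad}
\abs{\nabla\Phi}^2\le Y+C\hbar\qquad\text{on each compact subset of }\Omega_j.
\end{align}

Fix a small $r>0$. Since $\int Yu_0^2\le\lambda_0\to0$, the mass of $u_0$ concentrates at $x_j$. So for small $\hbar$ there is a point within distance $r$ of $x_j$ at which $u_0\ge c_r>0$. Choose a path from $x_j$ to $O_j$ of Agmon length at most $D_j(\delta)+r$. Around its endpoint choose a closed ball in $O_j$ of radius at most $r$. Integrating \eqref{eq:grad} along the path, with short segments added at both ends, bounds $u_0$ from below on this ball. As $r$ is arbitrary, for every $D'>D_j(\delta)$ and small $\hbar$ we get
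\[
\norm{w_j^{1/2}u_0}\ge e^{-D'/\hbar}.
\]

Now write $u=cu_0+u^\perp$ with $u^\perp$ orthogonal to $u_0$. The second eigenvalue of $H_j$ is $e_j'\hbar+o(\hbar)$, so $\norm{u^\perp}\le C\hbar^{-1}\norm f$. Also
\[
\abs c\le e^{D'/\hbar}\big(\norm{w_j^{1/2}u}+\norm{u^\perp}\big).
\]
Taking $D'<D$ proves \eqref{eq:vis}.

In the example following Cor.~\ref{cor:born}, these estimates are uniform for amplitudes in $[0,B]$. One path serves for all amplitudes, the $C^2$ norm of $Y$ on $\Omega_j$ is bounded, and $Y\ge V$. The two lowest eigenvalues of $H_j$ lie between their values at $s_j=0$ and $s_j=B$. Thus $p_\hbar=0$ there for small $\hbar$.

\emph{Case (b).} We use an energy estimate for the differential equation; see Laurent and L\'eautaud \cite{LL22} for related lower bounds on eigenfunctions in a single well. Fix $\theta>0$ and put
\[
k=\big((Y-\lambda)^2+\theta^4\big)^{1/4},\qquad n=\big(k^2\abs u^2+\abs{\hbar u'}^2\big)^{1/2}.
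\]
From $\hbar^2u''=(Y-\lambda)u-f$ we obtain
\[
\hbar(n^2)'=2\hbar kk'\abs u^2+2(k^2+Y-\lambda)\operatorname{Re}(\bar u\,\hbar u')-2\operatorname{Re}(\hbar\bar u'f).
\]
We have $2\abs u\abs{\hbar u'}\le n^2/k$ and $0\le(k^2+Y-\lambda)/k\le2(Y-\lambda)_+^{1/2}+\theta$. Hence
\[
\hbar\abs{n'}\le\big((Y-\lambda)_+^{1/2}+\theta+C_\theta\hbar\big)n+\abs f.
\]
Gronwall's inequality gives, for $x,y$ in the interval $\Omega_j$,
\begin{align}\label{eq:gron}
n(x)\le C_\theta\exp\Big(\frac1\hbar\Big|\int_y^x(Y-\lambda)_+^{1/2}\Big|+\frac{\theta\abs{\Omega_j}}\hbar\Big)\big(n(y)+\hbar^{-1}\norm f\big).
\end{align}

Choose finitely many closed intervals $J\subset O_j$, of positive length at most $\theta$, such that every point of $O_j$ is within $\theta$ of one of them. Test the equation against $\xi^2\bar u$, where $\xi\in C_c^\infty(O_j)$ equals $1$ on $J$. This gives
\[
\norm n_{L^2(J)}\le C_\theta\big(\norm{w_j^{1/2}u}+\norm f\big).
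\]

Let $x\in A=\Omega_j\cap\{Y\le\lambda+\theta\}$. Then $Y(x)\le E+2\theta$ for small $\hbar$, and $(Y-\lambda)_+^{1/2}\le(Y-Y(x))_+^{1/2}+\sqrt\theta$. The inner infimum in the definition of $D_j^E(\delta)$ is continuous in $x$. By compactness and (A2), there is therefore one of the intervals $J$ on which the integral in \eqref{eq:gron} is at most $D_j^E(\delta)+o(1)$. Here $o(1)$ refers to $\theta\to0$ and is uniform in $x$ and $\lambda$. Averaging \eqref{eq:gron} over $y\in J$ and using $\abs u\le n/\theta$ gives
\[
\norm{\one_Au}\le C_\theta\,\hbar^{-1}e^{(D_j^E(\delta)+o(1))/\hbar}\big(\norm{w_j^{1/2}u}+\norm f\big).
\]
For small enough $\theta$, this and \eqref{eq:energy} prove \eqref{eq:vis}.
\end{proof}
\end{appendices}

\end{document}
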